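\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{weiss}{Theorem (Wei\ss)}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[An elementary proof for designs in polar spaces]{An elementary proof that nontrivial $t$-designs\\ in polar spaces exist for all $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei\ss{} proved that finite classical polar spaces of large rank contain nontrivial $t$-designs for every $t$. Her proof rests on the Fourier-analytic theorem of Kuperberg, Lovett and Peled. We give a short direct proof that uses one explicit identity, one variance computation and the pigeonhole principle. It also improves the parameters: a polar space of rank $n$ over $\FF_q$ has a simple $t$-design with at most $q^{9nt}$ blocks of dimension $k$ whenever $k\ge 7t$ and $n\ge 20k$.
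\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a finite classical polar space of rank $n$ over $\FF_q$. Thus $\cP$ consists of the totally isotropic subspaces of a nondegenerate alternating or Hermitian form, or the totally singular subspaces of a nondegenerate quadratic form, and $n$ is the largest dimension of such a subspace. A \emph{$j$-space} is a member of $\cP$ of vector space dimension $j$.

A \emph{$t$-$(n,k,\lambda)$ design} in $\cP$ is a multiset of $k$-spaces, called \emph{blocks}, such that every $t$-space lies in exactly $\lambda\ge1$ blocks. It is \emph{simple} if no block is repeated. A simple design is \emph{nontrivial} if some $k$-space is not a block.

\subsection*{Previous results}
Teirlinck~\cite{Teirlinck} proved that nontrivial simple $t$-designs on sets exist for all $t$. Kuperberg, Lovett and Peled~\cite{KLP} obtained small ones from a general existence theorem, now called the KLP theorem. Fazeli, Lovett and Vardy~\cite{FLV} applied that theorem to designs in vector spaces, where Keevash, Sah and Sawhney~\cite{KSS} later obtained even $\lambda=1$. In polar spaces, explicit examples are known for $t=2$; see~\cite{KSW}. The general existence result is the following \cite[Theorem~1]{Weiss}.

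\begin{weiss}
There is an absolute constant $c$ such that, if $k>\frac{21}{2}t$ and $n\ge ck^2$, then $\cP$ has a simple $t$-$(n,k,\lambda)$ design, for some $\lambda$, with at most $q^{21nt}$ blocks.
\end{weiss}

This is still the result quoted in the recent paper~\cite{XFY}, and we know of no proof other than the original one. That proof verifies the five hypotheses of the KLP theorem, using an intersection count and determinant estimates from~\cite{FLV}. The main difficulty lies inside the KLP theorem, which is deduced from a local central limit theorem for high-dimensional lattice random walks, proved by Fourier analysis.

\subsection*{What is new}
We give an elementary and self-contained proof of a stronger statement.

\begin{thm}\label{thm:main}
Let $\cP$ be a finite classical polar space of rank $n$ over $\FF_q$, and let $t,k$ be positive integers with $k\ge 7t$ and $n\ge 20k$. Then $\cP$ has a nontrivial simple $t$-$(n,k,\lambda)$ design, for some $\lambda$, with at most $q^{9nt}$ blocks.
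\end{thm}

Wei\ss's theorem follows with $c=2$. Indeed, $k>\frac{21}{2}t$ gives $k\ge7t$ and $k\ge 11$, and then $2k^2\ge 20k$.

The simplification comes from separating two requirements that the KLP method meets simultaneously: exact balance, and distinctness of the blocks. In Section~\ref{sec:multi} we find a small design with repeated blocks. In Section~\ref{sec:simple} we show that \emph{any} sufficiently small design can be converted into a simple one. This conversion, Lemma~\ref{lem:simple}, is the main new idea. We use no result of \cite{FLV,KLP,Weiss}, and no Fourier analysis, limit theorem, lattice or determinant.

\subsection*{Sources of ideas}
Adjusting the count at one $t$-set by a signed combination of blocks inside a $(k+t)$-set goes back to the work of Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wilson}. The subspace version is the local decodability used in~\cite{FLV,Weiss}. Lemma~\ref{lem:puncture} is a nonnegative variant with a different proof. Correcting an almost uniform cover by local changes inside larger cliques, as in Lemma~\ref{lem:multi}, is familiar from fractional clique decompositions~\cite{BKLMO,Montgomery}. Lemma~\ref{lem:simple} applies the classical idea of a trade to tuples of group elements instead of sets of blocks. The choice of $r$ in its proof is in the spirit of the passage to a spread family in the study of sunflowers~\cite{ALWZ}.

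\subsection*{Notation and standard facts}
We need only these textbook facts about $\cP$; see~\cite{Taylor}.
\begin{itemize}
\item The ambient vector space has dimension at most $2n+2$, and there are two $n$-spaces that intersect trivially.
\item The isometry group $G$ of the form is transitive on the $j$-spaces for each $j\le n$. This is a consequence of Witt's theorem.
\end{itemize}
Throughout, $1\le t\le k$ and $k+t\le n$. Let $A$ be the set of $t$-spaces and $X$ the set of $k$-spaces. Put $a=|A|$, and let $b$ be the number of $t$-subspaces of a $(k+t)$-space. For $K\in\cP$, define $\chi_K\colon A\to\{0,1\}$ by $\chi_K(S)=1$ if and only if $S\subseteq K$. Thus $U_1,\dots,U_N\in X$ form a design exactly when $\chi_{U_1}+\dots+\chi_{U_N}$ is a positive constant. For $T\in A$, the function $\chi_T$ is the indicator of the single element $T$.

\section{A small design with repeated blocks}\label{sec:multi}

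We first show that the $t$-subspaces of a $(k+t)$-space can be covered evenly by $k$-spaces, even when one of them has to be left uncovered. Put
\[
m_1=\prod_{j=1}^t(q^j-1),\qquad m_2=\prod_{j=1}^t(q^{k-t+j}-1),\qquad m=q^{kt}m_1m_2\le q^{3kt}.
\]

\begin{lem}\label{lem:puncture}
Let $W$ be a $(k+t)$-space, let $T\subseteq W$ be a $t$-space, and let $\eps\in\{0,1\}$. Then $m(\chi_W-\eps\chi_T)$ is a nonnegative integer combination of the functions $\chi_U$ with $U\in X$.
\end{lem}

\begin{proof}
For a linear functional $f\in W^*$ and $1\le j\le t$, put
\[
\theta_j(f)=\begin{cases}1&\text{if $f$ vanishes on $T$},\\ -1/(q^j-1)&\text{otherwise.}\end{cases}
\]
We claim that
\begin{equation}\label{eq:identity}
q^{kt}(\chi_W-\eps\chi_T)=\sum_{f_1,\dots,f_t\in W^*}\bigl(1-\eps\,\theta_1(f_1)\cdots\theta_t(f_t)\bigr)\,\chi_{\ker f_1\cap\dots\cap\ker f_t}.
\end{equation}
Evaluate both sides at $S\in A$. Both vanish if $S\not\subseteq W$. Otherwise, let $d=\dim(S+T)-t$, so that $0\le d\le t$. Exactly $q^k$ functionals vanish on $S$, and $q^{k-d}$ of them also vanish on $T$. Hence
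\[
\sigma_j:=\sum_{f|_S=0}\theta_j(f)=q^{k-d}-\frac{q^k-q^{k-d}}{q^j-1}=q^k\,\frac{q^{j-d}-1}{q^j-1}.
\]
The right side of \eqref{eq:identity} at $S$ equals $q^{kt}-\eps\sigma_1\cdots\sigma_t$. If $S=T$, then $d=0$ and every $\sigma_j$ equals $q^k$. If $S\ne T$, then $1\le d\le t$ and $\sigma_d=0$. This proves~\eqref{eq:identity}.

The coefficients on the right of \eqref{eq:identity} are nonnegative because $|\theta_j|\le1$, and they become integers when multiplied by $m_1$. Each space $K=\ker f_1\cap\dots\cap\ker f_t$ has dimension $k+s$ for some $0\le s\le t$. Counting the $k$-subspaces of $K$ through a given $t$-subspace gives
\[
\sum_{U\in X,\ U\subseteq K}\chi_U=\qbin{k-t+s}{s}\chi_K,
\qquad\text{where}\quad
\qbin{k-t+s}{s}=\prod_{j=1}^s\frac{q^{k-t+j}-1}{q^j-1}.
\]
This Gaussian coefficient divides $m_2$, so $m_2\chi_K$ is a nonnegative integer combination of the $\chi_U$. Multiplying \eqref{eq:identity} by $m_1m_2$ proves the lemma.
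\end{proof}

Now we cover $A$ almost evenly by random $(k+t)$-spaces and use Lemma~\ref{lem:puncture} to remove the excess.

\begin{lem}\label{lem:multi}
There is a design, possibly with repeated blocks, that has at most $4ma^2b^2$ blocks.
\end{lem}

\begin{proof}
Let $L=4ab$. For each $T\in A$ and $1\le i\le L$, choose a $(k+t)$-space $W_{T,i}\supseteq T$ uniformly at random, all choices being independent. Put $Z=\sum_{T,i}\chi_{W_{T,i}}$.

By transitivity, every $t$-space lies in the same number $\nu\ge1$ of $(k+t)$-spaces. Each $(k+t)$-space is therefore chosen $Lb/\nu$ times in expectation, and so $\EE Z(S)=Lb$ for every $S\in A$. Since $Z(S)$ is a sum of independent $\{0,1\}$-valued variables, its variance is at most its mean. Thus
\[
\EE\sum_{S\in A}\bigl(Z(S)-Lb\bigr)^2\le aLb=(L/2)^2.
\]
Fix an outcome in which the sum is at most $(L/2)^2$, and let $\mu=Lb-L/2$, a positive integer. Then $0\le Z(T)-\mu\le L$ for every $T\in A$. Set $\eps_{T,i}=1$ if $i\le Z(T)-\mu$, and $\eps_{T,i}=0$ otherwise. Then
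\[
\sum_{T,i}m\bigl(\chi_{W_{T,i}}-\eps_{T,i}\chi_T\bigr)=mZ-m(Z-\mu)=m\mu .
\]
Applying Lemma~\ref{lem:puncture} to each summand gives a design with $\lambda=m\mu$. Every block contains a $t$-space, so there are at most $\lambda a\le mLba=4ma^2b^2$ blocks.
\end{proof}

\section{Removing repeated blocks}\label{sec:simple}

If we replace every block $U$ of a design by its images $g_1U,\dots,g_rU$ under a fixed tuple of isometries, we get another design. The key observation is that different blocks may use different tuples, provided that the permutation matrices of the $g_i$ on $A$ always have the same sum. There are few possible sums, so some sum is shared by very many tuples. This leaves enough freedom to avoid all repetitions greedily.

\begin{lem}\label{lem:simple}
Let $R$ be a positive even integer with $(R+1)^{a^2}\le 2^{R/2}$. If there is a design with $N$ blocks and $2R^2N\le|X|$, then there is a simple design with at most $RN$ blocks.
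\end{lem}

\begin{proof}
Let $U_1,\dots,U_N$ be the blocks, listed with multiplicity, and suppose that they cover each $t$-space $\lambda$ times. Define the \emph{profile} of a tuple $(g_1,\dots,g_r)\in G^r$ to be the $A\times A$ matrix
\[
M(S,T)=\#\{i: g_iS=T\}.
\]

\emph{Step 1: a popular profile.}
Let $c_r$ be the largest number of tuples in $G^r$ that share a profile; in particular $c_0=1$. At most $(R+1)^{a^2}$ profiles occur for $r=R$, so
\[
c_R\ge |G|^R/(R+1)^{a^2}\ge\bigl(|G|^2/2\bigr)^{R/2}.
\]
Hence $c_r/c_{r-2}\ge|G|^2/2$ for some $r\in\{2,4,\dots,R\}$. Fix this $r$, and fix a set $\cC\subseteq G^r$ of $c_r$ tuples with a common profile $M$.

Let $(g_1,\dots,g_r)$ be uniformly random in $\cC$, and fix $i\ne j$ and $h,h'\in G$. Take the tuples in $\cC$ with $g_i=h$ and $g_j=h'$, and delete these two entries. This gives distinct tuples in $G^{r-2}$ with a common profile. Therefore
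\begin{equation}\label{eq:spread}
\Pr(g_i=h,\ g_j=h')\le \frac{c_{r-2}}{c_r}\le\frac{2}{|G|^2}.
\end{equation}
So an event that depends on at most two entries is at most twice as likely as it would be for independent uniform elements of $G$.

\emph{Step 2: distinct blocks.}
We replace $U_1,\dots,U_N$ one at a time by $r$ new blocks each. Let $U$ be the current block, and let $F$ be the set of new blocks obtained so far, so that $|F|\le r(N-1)$. Since $G$ is transitive on $X$, it follows from \eqref{eq:spread} that
\[
\Pr(g_iU=g_jU)\le\frac2{|X|}\quad(i\ne j),\qquad \Pr(g_iU\in F)\le\frac{2|F|}{|X|}.
\]
The probability that at least one of these events occurs is at most
\[
\frac{2}{|X|}\left(\binom r2+r^2(N-1)\right)<\frac{2r^2N}{|X|}\le1 .
\]
So for some tuple in $\cC$, the spaces $g_1U,\dots,g_rU$ are distinct and do not belong to $F$. Replace $U$ by them. At the end we have $rN\le RN$ distinct $k$-spaces.

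\emph{Step 3: they form a design.}
Let $T\in A$. Whichever tuple of $\cC$ was used for the block $U$, the number of its replacements that contain $T$ is
\[
\#\{i: g_i^{-1}T\subseteq U\}=\sum_{S\in A}M(S,T)\,\chi_U(S).
\]
The total number of new blocks that contain $T$ is therefore
\[
\sum_{S\in A}M(S,T)\bigl(\chi_{U_1}(S)+\dots+\chi_{U_N}(S)\bigr)=\lambda\sum_{S\in A}M(S,T)=\lambda r,
\]
which does not depend on $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to compare sizes. Let $k\ge7t$ and $n\ge20k$, and put $Q=q^{nt}$. Then $n\ge140$, $Q\ge2^{140}$ and $q^{kt}\le Q^{0.05}$.

To bound $|X|$ from below, take $n$-spaces $E,E'$ with $E\cap E'=0$. There are at least $q^{k(n-k)}$ subspaces $K\subseteq E$ of dimension $k$. For each of them $\dim(E'\cap K^\perp)\ge n-k$, so there are at least $q^{k(n-k)}$ linear maps $\varphi\colon K\to E'\cap K^\perp$. The graph $\{x+\varphi(x):x\in K\}$ belongs to $X$ and determines the pair $(K,\varphi)$. Hence
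\[
|X|\ge q^{2k(n-k)}\ge q^{14t\cdot0.95n}>Q^{13}.
\]

A vector space of dimension $v$ has at most $q^{vt}$ subspaces of dimension $t$. Thus
\[
a\le q^{(2n+2)t}\le Q^{2.02},\qquad b\le q^{2kt}\le Q^{0.1},\qquad m\le q^{3kt}\le Q^{0.15}.
\]
Lemma~\ref{lem:multi} now gives a design with $N\le4Q^{4.39}\le Q^{4.5}$ blocks.

Let $\ell=\lfloor Q^{0.1}\rfloor$ and $R=2\ell a^2$. Then
\[
R+1\le 3Q^{4.14}\le Q^{4.2}\le2^{\ell},
\]
where the last step uses $x^{42}\le2^{x-1}$ for $x=Q^{0.1}\ge2^{14}$. It follows that
\[
(R+1)^{a^2}\le2^{\ell a^2}=2^{R/2}\qquad\text{and}\qquad 2R^2N\le2Q^{12.9}\le Q^{13}<|X|.
\]
By Lemma~\ref{lem:simple}, there is a simple design with at most $RN\le Q^{8.7}\le q^{9nt}$ blocks. It is nontrivial because $q^{9nt}=Q^9<|X|$. \qed

\begin{rem}
The same proof gives the theorem of Fazeli, Lovett and Vardy~\cite{FLV}. Replace $\cP$ by the set of all subspaces of $\FF_q^v$, take $G=\mathrm{GL}(v,q)$, and put $n=v/2$ in the estimates. The three lemmas are unchanged, and $a\le q^{2nt}$ and $|X|\ge q^{k(v-k)}\ge q^{2k(n-k)}$. So for $k\ge7t$ and $v\ge40k$ there is a nontrivial simple $t$-$(v,k,\lambda)$ design over $\FF_q$ with at most $q^{9vt/2}$ blocks. The KLP method can in addition prescribe the exact size of a design and count designs. Those refinements are not part of either existence theorem, and we do not reprove them.
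\end{rem}

\end{document}
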